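\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Finite Time Singularity of the Hou--Lei Model
in an Exterior Domain: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inviscid Hou--Lei model for the axisymmetric 3D Euler
equations outside a cylinder. In \cite{HLWZ}, Hou, Lei, Wang and Zou
showed that, with a Neumann-Robin boundary condition, three integral
conditions on the initial data force a finite time singularity. We give
a short proof of this theorem. The time of existence is bounded directly,
by integrating one identity against $(T-t)^4$ and completing a square.
No nonlinear differential inequality has to be derived or solved. Of the
three conditions, one disappears and another is relaxed to the finiteness
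of an integral. A proof of local well-posedness is included.
\end{abstract}

\section{Introduction}

The competition between vortex stretching and convection is central to
the study of singularities in 3D incompressible flows, and model equations
allow the two effects to be separated. Hou and Li \cite{HLi08} found a 1D
model in which convection prevents blow-up. Singularities appear when the
convection in that model is weakened, see e.g. \cite{HW24}.

In \cite{HL09}, Hou and Lei wrote the axisymmetric equations in the
variables $(u,\omega,\psi)=(u^\theta,\omega^\theta,\psi^\theta)/r$, formed
from the angular components of the velocity, the vorticity and the stream
function, and removed convection altogether. Without viscosity, and after
eliminating $\omega=-\Delta\psi$, their model is
\begin{equation}\label{model}
u_t=2u\psi_z,\qquad -\Delta\psi_t=(u^2)_z,\qquad
\Delta=\partial_r^2+\frac3r\partial_r+\partial_z^2 .
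\end{equation}
Hou, Shi and Wang \cite{HSW} proved blow-up for the analogous system in a
rectangular domain. Hou, Lei, Wang and Zou \cite[Theorem 2.2]{HLWZ} proved
it for \eqref{model} outside a cylinder, and the preprint \cite{HL12}
considers a whole slab.

These three works follow one plan. A test function gives an identity for a
weighted integral $Y(t)$ of $\log u^2$. One shows that $Y'$ and $Y$ stay
positive, so that the Cauchy--Schwarz inequality leads to an inequality of
the type $Y''\ge cY^2$. This is reduced to first order by an energy
integral, the first order inequality is solved, and the divergence of its
solution contradicts global existence. In \cite{HLWZ,HL12} a lower bound
for $Y'(0)^2/Y(0)^3$ is also assumed.

In this paper, we prove the theorem of \cite{HLWZ} using only the first
step of that plan. All the later steps are replaced by the fact that a
concave quadratic polynomial is bounded above. Since this fact is applied
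pointwise, the signs of $Y$ and $Y'$ need not be followed in time.

The ingredients come from earlier work. The use of $\log u^2$ and the type
of identity we need are due to \cite{HSW}; the Gaussian test function and
the identity \eqref{Ytt} for it are due to \cite{HLWZ}. Multiplying by a
power of a cutoff and absorbing the linear term into the nonlinear one is
the nonlinear capacity method of Mitidieri and Pokhozhaev \cite{MP01}; see
\cite{IS17} for its use in lifespan estimates. Our contribution is to
observe that this method applies to \eqref{model} and reduces the blow-up
argument to a few lines. No result of these papers is assumed.

Section 2 contains the statements. The blow-up theorem is proved in
Section 3. Section 4 supplies the local theory, for which \cite{HLWZ}
refers in part to \cite{HSW}.

\section{Main Results}

We regard $\Delta$ as the Laplacian on
\[
\Omega=\{(x,z)\in\mathbb R^4\times\mathbb R:\ r=|x|>1,\ 0<z<1\}.
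\]
All functions depend on $x$ only through $r$. We write $H^k$ for the space
of such functions in $H^k(\Omega)$, and
\[
\int f=\int_0^1\!\!\int_1^\infty f\,r^3\,dr\,dz .
\]
Since $3>5/2$, the space $H^3$ is an algebra and embeds into the bounded
continuous functions. The boundary condition is
\begin{equation}\label{bc}
(\psi_r+\beta\psi)|_{r=1}=0,\qquad \psi_z|_{z=0}=\psi_z|_{z=1}=0,
\end{equation}
and the initial data $(u_0,\psi_0)$ lie in the Banach space
\[
X=\{(u,\psi)\in H^3\times H^4:\ u|_{z=0}=u|_{z=1}=0,\
\psi\text{ satisfies }\eqref{bc}\}.
\]
A \emph{solution} on $[0,T_b)$ is a pair
$(u,\psi)\in C([0,T_b);H^3\times H^4)$ which takes these data and satisfies
\eqref{bc} and the time-integrated form of \eqref{model}. In particular,
$u$ is $C^1$ in time with values in $H^3$, and $\Delta\psi$ is $C^1$ in
time with values in $H^2$.

We begin with the local theory. Let $K_1$ be the modified Bessel function
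of the second kind, and let
\begin{equation}\label{S}
S=\{\beta>0:\ (\beta-1)K_1(k\pi)+k\pi K_1'(k\pi)\ne0
\ \text{ for } k=1,2,\dots\}.
\end{equation}

\begin{thm}\label{thm-local}
Let $\beta\in S$ and $(u_0,\psi_0)\in X$. Then there is a unique maximal
solution, defined on an interval $[0,T_b)$ with $T_b>0$. If $T_b<\infty$,
then $\limsup_{t\uparrow T_b}\|u(t)\|_{H^3}=\infty$.
\end{thm}

The proof is postponed to Section 4. To state the blow-up theorem, let
$\beta\ge2+2\sqrt{1+\pi^2/4}$ and put
\begin{equation}\label{phi}
\phi=e^{-\beta r^2/2}\sin\pi z,\qquad
\Phi=\Delta\phi=(\beta^2r^2-4\beta-\pi^2)\,\phi .
\end{equation}
The restriction on $\beta$ says exactly that $\Phi\ge0$ in $\Omega$. Define
\[
A=\int\Phi\log u_0^2,\qquad B=\int\Phi\,\partial_z\psi_0,\qquad
c_0=\frac{3}{2\pi^2}\int\frac{\Phi^2}{\phi}.
\]
The numbers $B$ and $c_0$ are finite, and $A\in[-\infty,\infty)$ because
$u_0$ is bounded.

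\begin{thm}\label{thm-blowup}
Let $\beta\ge2+2\sqrt{1+\pi^2/4}$, $(u_0,\psi_0)\in X$ and $A>-\infty$.
If a solution exists on $[0,T_b)$, then
\begin{equation}\label{life}
AT^2+BT^3\le\tfrac32c_0\qquad\text{for all }0<T<T_b .
\end{equation}
Consequently, if $B>0$, then $T_b<\infty$. In particular, when $B>0$ the
solution given by Theorem \ref{thm-local} blows up in the $H^3$ norm in
finite time.
\end{thm}

Theorem 2.2 of \cite{HLWZ} has the same $\phi$, $\Phi$, $c_0$ and lower
bound on $\beta$, and assumes $A>0$, $B>0$ and $B^2\ge16A^3/c_0$. The
conclusion proved there is that $T_b<\infty$, with
$T_b\le2\sqrt{c_0/A}$. Theorem \ref{thm-blowup} contains this, since for
$A,B>0$ the inequality \eqref{life} gives $T_b\le\sqrt{3c_0/(2A)}$. The
results of \cite{HLWZ} on bounded cylinders are not considered here.

\begin{rem}
The condition $A>0$ requires $\sup|u_0|>1$. Theorem \ref{thm-blowup} also
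covers arbitrarily small data, such as $u_0=\varepsilon\phi$,
$\psi_0=-\varepsilon e^{-\beta r^2/2}\cos\pi z$ with $\varepsilon>0$.
\end{rem}

\begin{rem}
The set $S_{\rm exterior}$ printed in \cite[(2.1)]{HLWZ} excludes the
numbers $-kK_1'(k)/K_1(k)$, which appears to be a misprint for \eqref{S}.
Section 5 of that paper works in a slab of height $\pi$ and needs
$(\beta-1)K_1(k)+kK_1'(k)\ne0$, and for height $1$ the frequency $k$ becomes
$k\pi$. The bound \eqref{life} and the conclusion $T_b<\infty$ do not
require $\beta$ to lie in either set.
\end{rem}

\section{Finite Time Singularity Outside a Cylinder}

\noindent{\bf Proof of Theorem \ref{thm-blowup}.}
The first equation in \eqref{model} gives
$u=u_0\exp(2\int_0^t\psi_z\,d\tau)$. Hence $u$ vanishes at $z=0,1$, and
$Y(t)=\int\Phi\log u^2$ is finite, with $Y(0)=A$ and $Y'=4\int\Phi\psi_z$.

Both $\phi$ and $\psi_z$ vanish at $z=0,1$ and satisfy $f_r+\beta f=0$ at
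$r=1$; for $\psi_z$, differentiate the Robin condition in $z$. Green's
formula therefore has no boundary terms, and $Y'=4\int\phi\,\Delta\psi_z$.
By the second equation in \eqref{model}, and since $u^2=\phi=0$ at $z=0,1$,
\begin{equation}\label{Ytt}
Y''=-4\int\phi\,(u^2)_{zz}=4\pi^2\int\phi\,u^2 .
\end{equation}

Fix $0<T<T_b$ and set $q=(T-t)^2|u|$. We use $\Phi\ge0$ and
$\log u^2\le|u|$, and then maximize over $q$ at each point:
\[
12(T-t)^2Y-(T-t)^4Y''
\le\int\big(12\Phi q-4\pi^2\phi q^2\big)
\le\frac{9}{\pi^2}\int\frac{\Phi^2}{\phi}=6c_0 .
\]
The left side is the time derivative of $-4(T-t)^3Y-(T-t)^4Y'$. Integrating
over $[0,T]$, we find $4AT^3+4BT^4\le6c_0T$, which is \eqref{life}. If
$B>0$, then \eqref{life} fails for large $T$, so $T_b<\infty$. \qed

\section{Local Well-Posedness Outside a Cylinder}

As in \cite{HSW}, we write \eqref{model} as an ordinary differential
equation in a Banach space. This requires one elliptic estimate.

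\begin{lem}\label{lem}
Let $\beta\in S$, and let $g\in H^3$ vanish at $z=0,1$. Then
$-\Delta\chi=g_z$ has exactly one solution $\chi=\mathcal Lg\in H^4$
satisfying \eqref{bc}, and $\|\mathcal Lg\|_{H^4}\le C_\beta\|g\|_{H^3}$.
\end{lem}

\begin{proof}
We first construct $w=\chi_z$. By the Poincar\'e inequality in $z$, the
space $V=\{w\in H^1:\ w|_{z=0,1}=0\}$ is a Hilbert space for
$\int\nabla w\cdot\nabla\zeta$. We seek $w\in V$ with
\begin{equation}\label{weak}
\int\nabla w\cdot\nabla\zeta-\beta\int_0^1(w\zeta)|_{r=1}\,dz
=\int g_{zz}\,\zeta\qquad\text{for all }\zeta\in V .
\end{equation}
This is the weak form of $-\Delta w=g_{zz}$, $(w_r+\beta w)|_{r=1}=0$.
When $g=0$, the coefficient $y(r)$ of $\sin k\pi z$ in $w$ is a square
integrable solution of $y''+3y'/r=k^2\pi^2y$, hence a multiple of
$K_1(k\pi r)/r$. As $y'(1)+\beta y(1)=0$ and $\beta\in S$, it vanishes. The
trace at $r=1$ is compact from $V$ to $L^2(0,1)$, so the Fredholm
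alternative gives a unique solution of \eqref{weak} for every $g$, with
$\|w\|_{H^1}\le C\|g\|_{H^2}$.

To gain regularity up to the corners, we turn the Robin condition into a
Neumann condition. Let
\[
m(r)=r^{3/2}e^{(\beta-3/2)(1-1/r)},\qquad p=m'/m,\qquad W=mw .
\]
Multiplication by $m$ is an isomorphism from $H^k$ onto the unweighted
space $H^k((1,\infty)\times(0,1))$. The function $p$ and its derivatives are
bounded, and $p(1)=\beta$. Thus \eqref{weak}, with $\zeta=m\eta/r^3$, is the
weak form of
\[
-W_{rr}-W_{zz}=F:=m\big[g_{zz}+(3/r-2p)w_r-(p'+p^2)w\big]
\]
with $W_r|_{r=1}=0$ and $W|_{z=0,1}=0$. Reflect $W$ and $F$ evenly across
$r=1$, which preserves $L^2$ and $H^1$. Then $W$ is the $H^1_0$ solution of
Poisson's equation in the flat strip $\mathbb R\times(0,1)$. There one has
the standard estimate $\|W\|_{H^{j+2}}\le C\|F\|_{H^j}$, obtained by taking
difference quotients in $r$ and reading $W_{zz}$ from the equation. Using it
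with $j=0$ and then with $j=1$, we get $\|w\|_{H^3}\le C\|g\|_{H^3}$.

Now define $\chi\in H^3$ by $\chi_z=w$ and $\int_0^1\chi\,dz=0$. The
functions $\Delta\chi+g_z$ and $(\chi_r+\beta\chi)|_{r=1}$ have zero
$z$-derivative. They also have zero mean in $z$, since $w=g=0$ at $z=0,1$.
So both vanish. The relations $\chi_z=w\in H^3$ and
$\chi_{rr}=-g_z-w_z-3\chi_r/r\in H^2$ give the $H^4$ bound.

Finally, if $\chi\in H^4$ is any solution with $g=0$, then $\chi_z$ solves
\eqref{weak} and so vanishes. Hence $\chi=a+br^{-2}$, which belongs to
$L^2(\Omega)$ only if $a=b=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-local}.}
For any solution, $u=u_0\exp(2\int_0^t\psi_z\,d\tau)$ vanishes at $z=0,1$,
and Lemma \ref{lem} gives $\psi(t)-\psi_0=\mathcal L\int_0^tu^2\,d\tau$. Our
problem is therefore equivalent to the equation
\[
\frac{d}{dt}(u,\psi)=\big(2u\psi_z,\ \mathcal L(u^2)\big)\quad\text{in }X .
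\]
Since $H^3$ is an algebra, the right side is a bounded quadratic map of $X$
into itself, and so is Lipschitz on bounded sets. Picard's theorem gives a
unique maximal solution, which is unbounded in $X$ if $T_b<\infty$. Because
\[
\|\psi(t)\|_{H^4}\le\|\psi_0\|_{H^4}+C\int_0^t\|u(\tau)\|_{H^3}^2\,d\tau ,
\]
the norm $\|u\|_{H^3}$ must then be unbounded as $t\uparrow T_b$. \qed

\end{document}
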